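# A Moving Present in the Quantum Theory of Unconstrained Membranes: Exact Solutions and the Optimal Relation between Speed and Sharpness

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

In Pavšič's model, space-time is an unconstrained 4-dimensional membrane that evolves in a parameter $\tau$. The present is a moving region $P$ in which the wave functional is especially sharply localized. Solutions of this kind were proposed in 1995 but not constructed. We construct them and determine how sharp they can be. At quadratic order in the fluctuations we first show that the original packet does not stay localized, and that the normal modes must be restricted to space-like wave vectors. For these modes we find exact continuum solutions in which $P$, either a slice or a bounded region, advances at any prescribed rate $w=dt/d\tau$ for all $\tau$ without spreading. The infimum over all states of the long-time variance on $P$ is $(2/\pi)\arctan(c/w)$ times the vacuum variance, where $c$ is a constant of the background. A present that stays sharper than the vacuum therefore has to move. Finally, for the full nonlinear Hamiltonian on any finite triangulation and at large tension, we obtain solutions in which $P$ passes through any prescribed sequence of slices of a curved sheet.

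Short title: Speed and Sharpness of the Present

## 1. Introduction

The description of space-time as a surface in a flat space of higher dimension goes back to Regge and Teitelboim [1]. The use of an invariant evolution parameter $\tau$, distinct from the coordinate $t=x^0$, goes back to Stueckelberg and to Horwitz and Piron [2]. Pavšič [3] combined the two ideas by letting the whole space-time sheet move in $\tau$. His main assertion was that the functional Schrödinger equation has solutions that are sharply localized in a region $P$ and less sharply elsewhere, with $P$ advancing as $\tau$ grows. His resolution of the problem of time rests on these solutions.

Ref. [3] specifies a Gaussian packet at $\tau=0$, but does not calculate its evolution. The proposal was taken up again in the book [4], and a $\tau$-dependent packet was found for null branes [5]. Czachor and Posiewnik [6] obtained a propagating "now" in a different setting, where the wave function lives on a fixed space-time and is transported by a chosen flow. Land [7] developed a classical initial value formalism for $\tau$-dependent metrics. To our knowledge, a moving $P$ has not been derived for a membrane with tension, and no limit on its sharpness is known.

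In Sec. 2 we expand the action to second order about a flat sheet. We show that the packet of Ref. [3] loses its localization at once, and we find the largest set of modes on which a packet can remain localized.

In Secs. 3 and 4 we prove the following for those modes, with no ultraviolet cutoff:

(i) For every $w>0$ there are pure states in which $P$ is the slice $t=w\tau$ for all $\tau$. The width is bounded everywhere, and the contrast between $P$ and its surroundings is as large as we wish.

(ii) There are also such rigidly moving states in which $P$ is a bounded region, with vacuum fluctuations far from it.

(iii) No state has a long-time variance on $P$ below $(2/\pi)\arctan(c/w)$ times the vacuum value. Both families approach this limit.

In Sec. 5 we keep all nonlinear terms, at the price of a finite triangulation and a finite interval of $\tau$. We obtain a moving present along any classical motion of the sheet and for any slicing.

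## 2. Fluctuations of a space-time membrane

### 2.1. The quadratic action

The action of Ref. [3] is

$$
I=\frac{\omega}{2}\int d\tau\,d^4x\,\sqrt{|f|}\left(\frac{\dot\eta^a\dot\eta_a}{\Lambda}+\Lambda\right),\qquad f_{\mu\nu}=\partial_\mu\eta^a\partial_\nu\eta_a . \tag{1}
$$

We take $\omega$ and $\Lambda$ to be positive constants, the embedding space to be flat with signature $(+,-,\dots,-)$, and $\hbar=1$. Let us write

$$
\eta^\mu=x^\mu+v^\mu\tau+\xi^\mu\quad(\mu=0,\dots,3),\qquad \eta^I=\phi^I\quad(I=4,\dots,N-1),
$$

with constant $v^\mu$ and $v^2\ge0$. For $\xi=\phi=0$ this is a classical solution, a flat sheet that rests or slides along itself. These are the two types of centroid motion considered in Ref. [3]. Put

$$
m=\omega/\Lambda,\qquad c^2=\tfrac12(v^2+\Lambda^2).
$$

The constant $c$ is a rate of change of $x^\mu$ with $\tau$, and should not be confused with the speed of light.

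Up to cubic terms,
$$\sqrt{|f|}=\det(\delta^\mu_\nu+\partial_\nu\xi^\mu)-\tfrac12\partial_\mu\phi^I\partial^\mu\phi^I,$$
and the determinant differs from 1 by a divergence. The quadratic Lagrangian is therefore

$$
\mathcal L_2=\frac m2\left[\dot\xi^\mu\dot\xi_\mu+2v_\nu\dot\xi^\nu\,\partial_\mu\xi^\mu\right]-\frac m2\left[\dot\phi^I\dot\phi^I+c^2\partial_\mu\phi^I\partial^\mu\phi^I\right]. \tag{2}
$$

The tangential fields $\xi^\mu$ decouple, and to first order they do not displace the surface. The localization of the surface is thus described by the normal fields. These are independent and identical, so we treat one of them, $\phi$.

Reversing the overall sign of its Hamiltonian amounts to conjugating the wave functional, which leaves $|\psi|^2$ unchanged. We may therefore study

$$
i\frac{\partial\psi}{\partial\tau}=H\psi,\qquad H=\int d^4x\left(\frac{p^2}{2m}+\frac m2\,\phi\,\Omega^2\phi\right),\qquad \Omega^2=c^2(\partial_t^2-\nabla^2). \tag{3}
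$$

On a plane wave $e^{i(k_0t+\mathbf k\cdot\mathbf x)}$ we have $\Omega^2=c^2(\mathbf k^2-k_0^2)$.

### 2.2. The modes that can remain localized

Let $\phi(\tau,F)=\int F\phi\,d^4x$ be the Heisenberg field, where $F$ is real and its unitary Fourier transform $\hat F$ is smooth and compactly supported. By a state we mean, as usual, a positive normalized functional on the algebra generated by the operators $e^{i\phi(\tau,F)}$. Every state is represented by a unit vector $\Psi$ in some Hilbert space. From (3),

$$
[\phi(0,F),\phi(\tau,F)]=\frac im\int d^4k\,|\hat F|^2\,\frac{\sin\Omega\tau}{\Omega}. \tag{4}
$$

For time-like $k$ the last factor is $\sinh(|\Omega|\tau)/|\Omega|$. This has two consequences.

(a) *If $\hat F\neq0$ is supported on time-like vectors, the variance of $\phi(\tau,F)$ grows at least exponentially in every state with finite variances.* Indeed, the product of the standard deviations at $0$ and $\tau$ is at least half the modulus of (4).

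(b) *If all modes are kept, there is no state in which $\phi$ is a random tempered distribution at two different values of $\tau$.* More precisely, the functional $F\mapsto\langle e^{i\phi(\tau,F)}\rangle$ is continuous in the Schwartz topology for at most one $\tau$.

To prove (b), suppose that it is continuous at $0$ and at some $\tau>0$. Take $\hat F\ne0$ supported in the Euclidean unit ball, and put
$$F_n=e^{-cn\tau/4}\cos(nt)\,F,\qquad n\ge3 .$$
Then $F_n\to0$ in the Schwartz topology. On the support of $\hat F_n$ the vector $k$ is time-like and $|\Omega|\ge c(n-2)$, so the commutator (4) diverges as $n\to\infty$.

For large $n$ we can therefore multiply $F_n$ by a number less than 1 so that the commutator equals $i\pi$. The unitary operators $U_n=e^{i\phi(0,F_n)}$ and $U'_n=e^{i\phi(\tau,F_n)}$ then anticommute. By continuity their expectation values tend to 1, whence $U_n\Psi\to\Psi$ and $U_n'\Psi\to\Psi$. This gives $0=(U_nU_n'+U_n'U_n)\Psi\to2\Psi$, a contradiction.

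The packet of Ref. [3], Sec. 4.2, has at this order
$$\langle e^{i\phi(0,F)}\rangle=\exp\Big(-\frac1{4m}\int\sigma F^2\,d^4x\Big),$$
where $\sigma(x)$ is its width function. For polynomially bounded $\sigma$ this functional is continuous. By (b), the packet is not localized at any $\tau\ne0$, even in this weak sense.

Any open set of wave vectors that is not contained in

$$
|k_0|<|\mathbf k| \tag{5}
$$

contains time-like vectors, and by (a) it does not allow widths that stay bounded. We therefore keep exactly the normal modes (5). This restriction is Poincaré invariant.

For classical ultrahyperbolic equations, (5) is the constraint of Craig and Weinstein [8]. Classically one may also keep the decaying time-like solutions when $\tau>0$, but (a) shows that the uncertainty principle removes this option. A related obstruction to stationary states of unstable modes is discussed in Ref. [9].

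## 3. Wave packets with a moving region of sharp localization

### 3.1. Travelling Gaussian states

Let us parametrize the modes (5) by

$$
\kappa=|\mathbf k|,\qquad k_0=\kappa\sin\theta,\qquad\Omega=c\kappa\cos\theta,\qquad|\theta|<\pi/2 .
$$

The field has the expansion

$$
\phi=\int\frac{d^4k}{(2\pi)^2\sqrt{2m\Omega}}\left(a(k)\,e^{i(k_0t+\mathbf k\cdot\mathbf x-\Omega\tau)}+\text{h.c.}\right).
$$

The operators $b=(\kappa\cos\theta)^{1/2}a$ are canonically normalized for the measure $d^3k\,d\theta$, and $a\,dk_0/\sqrt\Omega=b\,d\theta/\sqrt c$. For $u\in\mathcal K=L^2(d^3k\,d\theta)$ put $\Phi(u)=\int(ub+\bar ub^\dagger)$. Then

$$
[\Phi(u),\Phi(u')]=2i\,(u,iu'),\qquad (u,u')=\mathrm{Re}\int u\,\bar u' .
$$

We measure the position of the sheet with a real spatial profile $g$, arbitrary except that $\int g^2d^3x=1$. Let
$$\phi_g(\tau,t,\mathbf x)=\int g(\mathbf x'-\mathbf x)\,\phi(\tau,t,\mathbf x')\,d^3x',\qquad \hat g=(2\pi)^{-3/2}\int g\,e^{i\mathbf k\cdot\mathbf x}d^3x .$$
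No smearing in $t$ is needed.

Fix $w>0$, and introduce the comoving coordinates $y=(s,\mathbf x)$ with $s=t-w\tau$. Also put

$$
\beta=\arctan(c/w),\qquad\alpha=\pi/2-\beta .
$$

The mode expansion then gives

$$
\phi_g=\sqrt{V_0}\;\Phi(e^{-i\nu\tau}u_y),\qquad u_y=\frac{\hat g(\mathbf k)}{\sqrt\pi}\,e^{i(k_0s+\mathbf k\cdot\mathbf x)},\qquad V_0=\frac1{4mc}, \tag{6}
$$

where the comoving frequency is

$$
\nu=\Omega-wk_0=c\kappa\,\frac{\sin(\beta-\theta)}{\sin\beta}. \tag{7}
$$

Since $\|u_y\|=1$, the constant $V_0$ is the variance of $\phi_g$ in the vacuum of $H$.

The frequency $\nu$ is negative for $\theta>\beta$. We shall correlate modes of opposite frequency so that their fluctuations cancel on $P$ at all $\tau$. The same use of oscillators of opposite frequency is known in quantum measurement theory [10].

Let $D$ be a bounded antilinear operator on $\mathcal K$, symmetric with respect to $(\cdot,\cdot)$. Since $ie^{-D}=e^{D}i$, we have $(e^{-D}u,ie^{-D}u')=(u,iu')$. Thus $e^{-D}$ is a Bogoliubov transformation, and

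$$
\langle e^{i\Phi(u)}\rangle=\exp\left(-\tfrac12\|e^{-D}u\|^2\right) \tag{8}
$$

is a normalized pure Gaussian state of mean zero. If $D$ commutes with $e^{-i\nu\tau}$, all correlation functions are invariant under $(\tau,t)\to(\tau+\tau_0,\,t+w\tau_0)$. The packet then travels rigidly, and

$$
\mathrm{Var}\,\phi_g=V_0\,\|e^{-D}u_y\|^2\qquad\text{for all }\tau . \tag{9}
$$

### 3.2. A moving space-like slice

Let $J$ be the interval $|\theta-\beta|<\alpha$, which lies within $|\theta|<\pi/2$. The reflection $\theta\to2\beta-\theta$ preserves $J$ and, by (7), reverses $\nu$. Define

$$
(Cu)(\mathbf k,\theta)=1_J(\theta)\;\overline{u(-\mathbf k,\,2\beta-\theta)} .
$$

This operator is antilinear and symmetric, commutes with $e^{-i\nu\tau}$, and satisfies $C^2=1_J$. We choose $D=rC$ with $r>0$. Then $e^{-D}$ equals $\cosh r-C\sinh r$ on $J$, and 1 outside $J$.

Because $g$ is real and $\sin\theta+\sin(2\beta-\theta)=2\sin\beta\cos(\theta-\beta)$, on $J$ we have

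$$
Cu_y=e^{-2i\gamma}u_y,\qquad\gamma=\kappa s\sin\beta\cos(\theta-\beta).
$$

Moreover $|\cosh r-e^{-2i\gamma}\sinh r|^2=e^{-2r}+2\sinh2r\,\sin^2\gamma$. The interval $J$ has length $2\alpha$ and its complement has length $2\beta$. Hence the variance (9) is

$$
\frac{V(s)}{V_0}=\frac{2\beta}{\pi}+\frac{2\alpha}{\pi}e^{-2r}+\frac{2\sinh2r}{\pi}\int d^3k\,|\hat g|^2\int_{-\alpha}^{\alpha}d\vartheta\,\sin^2(\kappa s\sin\beta\cos\vartheta). \tag{10}
$$

The state does not depend on $g$. For every $g$ and every $\tau$, Eq. (10) shows the following.

(i) The variance has a strict global minimum on the slice $t=w\tau$, where

$$
V(0)=\frac2\pi\left(\beta+\alpha e^{-2r}\right)V_0<V_0 . \tag{11}
$$

(ii) The sheet is localized everywhere, since $V(s)\le\frac2\pi(\beta+\alpha e^{2r})V_0$. By the Riemann–Lebesgue lemma, the variance in the remote past and future tends to $\frac2\pi(\beta+\alpha\cosh2r)V_0$.

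(iii) For each $s\ne0$, the ratio $V(s)/V(0)$ tends to infinity with $r$.

The rate $w$ is measured relative to the points of the membrane. Since (3) and (5) are Lorentz invariant, the slices may be any family of parallel space-like hyperplanes.

Let us also exhibit the wave functional. We identify a function of $x$ with its Fourier transform times $(\kappa\cos\theta)^{1/2}$, which lies in $\mathcal K$. Define
$$(Ru)(\mathbf k,\theta)=1_J(\theta)\,u(\mathbf k,\theta-2\beta).$$
The state (8) is annihilated by $b(\mathbf k,\theta)+1_J\tanh r\;b^\dagger(-\mathbf k,2\beta-\theta)$. In position space this operator is $a+\tanh r\,Ra^\dagger$, where $\sqrt2\,a=(m\Omega)^{1/2}\phi+i(m\Omega)^{-1/2}p$. Solving this condition and evolving in $\tau$ gives

$$
\psi[\tau,\phi]\propto\exp\left(-\frac m2\int d^4x\;\phi\,\Omega^{1/2}\,\frac{1+Z}{1-Z}\,\Omega^{1/2}\phi\right),\qquad Z=\tanh r\;e^{-i\Omega\tau}Re^{-i\Omega\tau}. \tag{12}
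$$

The inverse exists because $\|Z\|=\tanh r<1$.

As a check, put $B=(1+Z)(1-Z)^{-1}$. For a functional of this form, Eq. (3) reduces, apart from normalization, to $i\dot B=B\Omega B-\Omega$. Since $i\dot Z=\Omega Z+Z\Omega$, both sides equal $2(1-Z)^{-1}(\Omega Z+Z\Omega)(1-Z)^{-1}$.

For a sheet at rest the tangential fields can be focused on the same slice. By (2) they describe a free particle at each $x$, as for the null branes of Ref. [5]. With $\varsigma_\mu=(1,-1,-1,-1)$ and $\epsilon>0$, a solution is

$$
\psi_\parallel\propto\exp\left(-\frac m2\sum_\mu\int d^4x\,\frac{(\xi^\mu)^2}{\epsilon+i\varsigma_\mu(\tau-t/w)}\right).
$$

It describes white noise of strength $(\epsilon^2+s^2/w^2)/2m\epsilon$, which is again least at $s=0$.

### 3.3. A moving bounded region

Ref. [3] also suggests that the present of a single observer should occupy only a bounded region. We now construct such a state for any given profile $g$.

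Let $\rho(\nu)$ be the density of the variable (7) under the probability measure $|u_0|^2d^3k\,d\theta$. In this measure $\theta$ is uniform and independent of $\mathbf k$. For $\nu>0$ write $\rho_\pm=\rho(\pm\nu)$. The reflection $\theta\to2\beta-\theta$ maps the modes with $\nu<0$ into those with $\nu>0$, reversing $\nu$ and preserving the measure. Therefore

$$
\rho_-\le\rho_+,\qquad\int_0^\infty\rho_-\,d\nu=\frac\alpha\pi,\qquad\int_0^\infty(\rho_+-\rho_-)\,d\nu=\frac{2\beta}\pi . \tag{13}
$$

Let $\mathcal K_g$ be the closed subspace of vectors $F(\nu)u_0$. We represent them isometrically by the functions $G=F\sqrt\rho\in L^2(d\nu)$. Put $D=0$ on the orthogonal complement, and on $\mathcal K_g$ put

$$
(DG)(\nu)=\zeta(|\nu|)\,\overline{G(-\nu)},\qquad\tanh\zeta=\tanh r\,\sqrt{\rho_-/\rho_+},
$$

with $\zeta=0$ where $\rho_+=0$. Then $0\le\zeta\le r$, and $D$ meets all the conditions of Sec. 3.1.

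The vector $e^{-D}u_0$ takes at $\pm\nu$ the values
$$G_\pm=\sqrt{\rho_\pm}\cosh\zeta-\sqrt{\rho_\mp}\sinh\zeta .$$
They satisfy

$$
G_+^2-G_-^2=\rho_+-\rho_-,\qquad0\le G_-=(1-\tanh r)\cosh\zeta\,\sqrt{\rho_-}\le e^{-r}\sqrt{\rho_-}.
$$

By (9) and (13), the variance at the moving point $y=0$ is

$$
V_0\int_0^\infty\left(\rho_+-\rho_-+2G_-^2\right)d\nu\le\frac2\pi\left(\beta+\alpha e^{-2r}\right)V_0 . \tag{14}
$$

This is at least as sharp as (11).

It remains to find the variance far from $y=0$. The projection of $u_y$ on $\mathcal K_g$ is $F_y(\nu)u_0$, where $F_y(\nu)$ is the conditional expectation of $e^{i(k_0s+\mathbf k\cdot\mathbf x)}$ at given $\nu$. By the coarea formula, for almost every $\nu$ it is the Fourier transform of an integrable density on the level surface of (7). That surface lies on the quadric

$$
c^2\mathbf k^2-(c^2+w^2)\left(k_0+\frac{w\nu}{c^2+w^2}\right)^2=\frac{c^2\nu^2}{c^2+w^2},
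$$

whose Gaussian curvature vanishes nowhere when $\nu\neq0$.

On such a hypersurface, the Fourier transform of a smooth compactly supported density tends to zero at infinity [11]. By approximation in $L^1$, the same holds for every integrable density. Since $|F_y|\le1$, dominated convergence shows that the projection of $u_y$ tends to zero as $y\to\infty$ in $\mathbb R^4$. The variance therefore tends to $V_0$.

Thus, for any threshold between the value (14) and $V_0$, the variance lies below the threshold only in a bounded neighbourhood of the point $t=w\tau$, $\mathbf x=0$. This neighbourhood advances for all $\tau$ without changing its shape.

## 4. The relation between speed and sharpness

As $r\to\infty$, the right-hand sides of (11) and (14) both tend to $2\beta V_0/\pi$. We now show that no state does better, whether Gaussian or not, pure or mixed.

Consider any continuously differentiable motion $t=X(\tau)$ at fixed $\mathbf x$. Let $\chi$ be real, smooth and compactly supported, with $\int\chi^2=1$, and put $\chi_T(\tau)=T^{-1/2}\chi(\tau/T)$. The variance averaged over a duration of order $T$ is

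$$
\bar V_T=\int d\tau\,\chi_T^2\;\mathrm{Var}\,\phi_g(\tau,X(\tau),\mathbf x).
$$

Let $A(\tau)$ be $\phi_g(\tau,X(\tau),\mathbf x)$ minus its mean. We assume only that the vector $A(\tau)\Psi$ exists and is measurable in $\tau$. If $\bar V_T$ is infinite there is nothing to prove.

We separate positive and negative frequencies, as is done for quantum energy inequalities [12]. Put $\Psi_z=(2\pi)^{-1/2}\int\chi_T\,e^{iz\tau}A(\tau)\Psi\,d\tau$. Plancherel's theorem gives

$$
\bar V_T=\int_{-\infty}^{\infty}\|\Psi_z\|^2dz\ \ge\ \int_0^\infty\left(\|\Psi_{-z}\|^2-\|\Psi_z\|^2\right)dz .
$$

The last integrand involves only the commutator, so it is the same in all states:

$$
\begin{aligned}
\|\Psi_{-z}\|^2-\|\Psi_z\|^2&=\frac1{2\pi}\int d\tau\,d\tau'\,\chi_T(\tau)\chi_T(\tau')\,e^{iz(\tau-\tau')}\,[A(\tau),A(\tau')]\\
&=\frac{V_0}\pi\int d^3k\,d\theta\,|\hat g|^2\left(|\hat Y(z-\Omega)|^2-|\hat Y(-z-\Omega)|^2\right).
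\end{aligned}
$$

Here $Y=\chi_Te^{ik_0X}$ and $\hat Y(z)=(2\pi)^{-1/2}\int Ye^{iz\tau}d\tau$, so that $|\hat Y|^2$ is a probability density.

Integration over $z>0$ yields the weight of this density above $-\Omega$ minus its weight below $-\Omega$. The substitution $\theta\to-\theta$ conjugates $Y$, and hence reflects the density, while leaving $\Omega$ unchanged. When the contributions of $\theta$ and $-\theta$ are added, the tails $|z|>\Omega$ cancel. We obtain, for every state and every $T$,

$$
\bar V_T\ \ge\ \frac{2V_0}{\pi}\int d^3k\,|\hat g|^2\int_0^{\pi/2}d\theta\int_{-\Omega}^{\Omega}|\hat Y(z)|^2dz . \tag{15}
$$

For uniform motion, $X=w\tau+\text{const}$, we have $|\hat Y(z)|^2=T|\hat\chi(T(z+wk_0))|^2$. As $T\to\infty$ the innermost integral tends to 1 whenever $wk_0<\Omega$, that is, for $\theta<\beta$. Fatou's lemma gives $\liminf\bar V_T\ge2\beta V_0/\pi$. Together with (11) this proves, for every profile $g$,

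$$
\boxed{\ \inf_{\text{states}}\ \liminf_{T\to\infty}\ \bar V_T=\frac{2V_0}{\pi}\,\arctan\frac cw\ } \tag{16}
$$

The argument also covers $w=0$, where the infimum is $V_0$ and is attained by the vacuum. At a fixed point of the membrane, no state is on average sharper than the vacuum. To hold the variance at $\varepsilon V_0$ with $0<\varepsilon<1$, a uniformly moving present must have

$$
w\ \ge\ c\,\cot\frac{\pi\varepsilon}{2}, \tag{17}
$$

and every larger $w$ suffices.

Irregular motion cannot improve much on this. Suppose only that $\limsup_{T\to\infty}\int\chi_T^2\dot X^2d\tau\le w^2$. By Chebyshev's inequality the innermost integral in (15) is at least $1-\|\dot Y\|^2/\Omega^2$, where
$$\|\dot Y\|^2=T^{-2}\|\dot\chi\|^2+k_0^2\int\chi_T^2\dot X^2d\tau .$$
Keeping only $\theta<\beta$, we find

$$
\liminf_{T\to\infty}\bar V_T\ \ge\ \frac{2V_0}\pi\int_0^\beta\left(1-\frac{w^2}{c^2}\tan^2\theta\right)d\theta\ \ge\ \frac23\cdot\frac{2V_0}\pi\arctan\frac cw . \tag{18}
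$$

The last step uses $\tan\theta/\tan\beta\le\theta/\beta$, which follows from convexity. The middle expression tends to $V_0$ as $w\to0$. A lasting gain over the vacuum therefore requires a nonzero mean square speed, whatever the motion $X(\tau)$.

## 5. Inclusion of the nonlinear terms

Nonlinear terms do not in general preserve the restriction (5), as Foster and Müller pointed out [13]. We therefore define the full theory with a cutoff, and impose no restriction on the modes.

### 5.1. The Schrödinger equation on a triangulated sheet

Let us triangulate a compact part of the sheet, with vertex positions $q=(\eta_1,\dots,\eta_M)\in\mathbb R^d$, where $d=NM$. Let $Q$ be the open set of configurations in which every 4-simplex has a nondegenerate Lorentzian metric. Let $W_j(q)$ be one fifth of the total volume of the simplices containing vertex $j$. It is positive and analytic on $Q$. The Lagrangian of (1) becomes
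$$\frac\omega2\sum_jW_j\left(\frac{\dot\eta_j^2}{\Lambda}+\Lambda\right).$$

Dividing the energy and the momenta by $\omega$ gives the Hamiltonian $\mathcal H=\frac\Lambda2\sum_j(p_j^2/W_j-W_j)$. With $h=1/\omega$, the Schrödinger equation in $L^2(Q)$ is

$$
ih\,\partial_\tau\psi=\hat{\mathcal H}\psi,\qquad\hat{\mathcal H}=-\frac\Lambda2\sum_j\left(h^2\frac{\partial}{\partial\eta_j^a}\frac1{W_j}\frac{\partial}{\partial\eta_{ja}}+W_j\right)+h^2U(q). \tag{19}
$$

The smooth real function $U$ allows for the choice of measure and ordering, including the Weyl and Laplace–Beltrami orderings. The operator is symmetric on $C_c^\infty(Q)$ and commutes with complex conjugation. By von Neumann's theorem it has self-adjoint extensions [14], and we may use any of them.

Let $q_c(\tau)$, $0\le\tau\le\tau_*$, be any classical solution in $Q$. Assign to the vertices any numbers $T_j\in[0,1]$, not all equal, such as the values of a time function. We wish vertex $j$ to be in the present at $\tau=\lambda T_j$. Write $\Delta_j=|\eta_j-\eta_{c,j}(\tau)|$, using the Euclidean norm of the components. We shall prove the following statement.

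*For all but finitely many $\lambda\in(0,\tau_*]$, for every $\delta>0$, and for all sufficiently large $\omega$, Eq. (19) has a normalized solution such that, at each instant $\tau=\lambda T_k$, the inequalities*

$$
\max_{j:\,T_j=T_k}\Delta_j<\delta\min_{j:\,T_j\ne T_k}\Delta_j,\qquad\max_j\Delta_j<\delta \tag{20}
$$

*hold with probability at least $1-\delta$.*

Thus the whole sheet is localized, and the current slice is sharper than every other vertex by the factor $1/\delta$.

### 5.2. Construction of the solution

First we find a solution $E(\tau)$ of the equations linearized about $q_c$ such that

$$
E_j(\lambda T_j)=0,\qquad E_j(\lambda T_k)\ne0\quad\text{if }T_k\ne T_j . \tag{21}
$$

These equations have the form $\ddot E=M_0(\tau)E+M_1(\tau)\dot E$, with coefficients analytic near $[0,\tau_*]$. The function $\tilde E(s)=E(\lambda s)$, $0\le s\le1$, obeys

$$
\tilde E''=\lambda^2M_0(\lambda s)\tilde E+\lambda M_1(\lambda s)\tilde E' .
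$$

This equation depends analytically on $\lambda$ near $[0,\tau_*]$, including $\lambda=0$.

Set every component of $\tilde E'(0)$ equal to 1. The $d$ conditions $\tilde E_j^a(T_j)=0$ form a linear system for $\tilde E(0)$. Its matrix is analytic in $\lambda$ and is the identity at $\lambda=0$. The solution is therefore meromorphic in $\lambda$, and at $\lambda=0$ it is $\tilde E^a_j(s)=s-T_j$.

For $T_k\ne T_j$, the meromorphic function $\lambda\mapsto\tilde E_j^a(T_k)$ is nonzero at $\lambda=0$. It thus has finitely many zeros and poles in $[0,\tau_*]$. Excluding these values of $\lambda$, and the zeros of the determinant of the system, gives (21).

Next we choose a Gaussian packet that is broad only along $E$. Let $e_1$ be the initial phase space vector of $E$, and complete it to a symplectic basis $e_i,e_i'$. Let $\gamma_i,\gamma_i'$ be independent centred normal variables of variance $1/2$. For $L\ge1$, the distribution of

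$$
L\gamma_1e_1+L^{-1}\gamma_1'e_1'+\sum_{i\ge2}(\gamma_ie_i+\gamma_i'e_i')
$$

is a symplectic image of the Wigner function of an oscillator ground state. It is therefore the Wigner function of a normalized Gaussian $\varphi(0,y)$, $y\in\mathbb R^d$.

Let $\varphi(\tau,y)$ evolve, with unit Planck constant, under the Weyl-ordered quadratic part of $\mathcal H$ about $(q_c,p_c)$. Its Wigner function follows the linearized flow. Hence $y$ is distributed as $L\gamma_1E(\tau)$ plus a centred Gaussian vector whose covariance is bounded uniformly in $L$.

As $L\to\infty$, the vector $y/L$ converges in distribution to $\gamma_1E(\tau)$. By (21), at each $\tau=\lambda T_k$ this limit satisfies the first inequality in (20) with probability one. That inequality is strict and invariant under rescaling. We can therefore fix $L$ so that $y$ satisfies it with probability at least $1-\delta/3$ at each of these instants.

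Finally we pass to the exact equation by the method of Hepp and Hagedorn [15]. Put

$$
\tilde\psi=h^{-d/4}\,\chi_0(q-q_c)\;e^{i[S+p_c\cdot(q-q_c)]/h}\;\varphi\!\left(\tau,\frac{q-q_c}{\sqrt h}\right),\qquad\dot S=p_c\cdot\dot q_c-\mathcal H(q_c,p_c).
$$

The smooth cutoff $\chi_0$ equals 1 near the origin. Its support is small enough that $\tilde\psi\in C_c^\infty(Q)$ for all $\tau\in[0,\tau_*]$, so $\tilde\psi$ lies in the domain of every extension of $\hat{\mathcal H}$.

Insert $\tilde\psi$ into (19) and expand the coefficients in $q-q_c=\sqrt h\,y$. The terms of order $h^0$ cancel by the definition of $S$. Those of order $h^{1/2}$ cancel by Hamilton's equations, and those of order $h$ by the equation for $\varphi$. The Taylor remainder is bounded by $h^{3/2}$ times a polynomial in $|y|$ times the Gaussian, and terms containing derivatives of $\chi_0$ are exponentially small. Hence, uniformly on $[0,\tau_*]$,

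$$
\|(ih\partial_\tau-\hat{\mathcal H})\tilde\psi\|=O(h^{3/2}).
$$

Let $\psi$ be the exact solution with initial value $\tilde\psi(0)/\|\tilde\psi(0)\|$. Unitarity and Duhamel's formula give $\|\psi-\tilde\psi\|=O(h^{1/2})$.

For small $h$, every probability for $y=(q-q_c)/\sqrt h$ in the state $\psi$ is therefore within $\delta/3$ of its value in $\varphi$. Also for small $h$, the inequality $\sqrt h\max_j|y_j|<\delta$ holds in $\varphi$ with probability at least $1-\delta/3$. Adding the three errors proves (20).

## 6. Conclusion

We have constructed the moving region of sharp localization on which Pavšič's resolution of the problem of time depends. In the quadratic theory his initial packet must be replaced, and the time-like normal modes must be removed. The functional (12) then describes a localized space-time with a present that advances for all $\tau$ without spreading. The present can also be confined to a bounded region.

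Eq. (16) goes beyond the original proposal, in which motion of the present was only a possibility. A region that remains sharper than the vacuum must move, and (17) gives the exact threshold speed for a given sharpness.

The continuum results concern the quadratic Hamiltonian. The nonlinear result holds on a fixed triangulation and for a finite interval of $\tau$, and the required tension depends on both. We have not constructed a continuum limit of the nonlinear theory, and Sec. 2.2 identifies an instability that any such limit would have to overcome. Nor does the dynamics select these states or the direction in which $P$ moves. Both are fixed by the initial condition.
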